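\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Capacity of Gaussian Relay and Cognitive Interference Channels with Look-Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian causal cognitive interference channel with look-ahead $L$ at the cognitive transmitter, and the relay-with-delay channel that it contains. The capacity of this relay channel has been known only where a cut-set bound is achievable. We derive a new outer bound that holds for every $L$. Let $S_{21}$ and $S_{31}$ be the signal-to-noise ratios of the source at the relay and at the destination. If $S_{31}(S_{31}-S_{21})\ge S_{21}(1+S_{21})$, the bound shows that symbol-by-symbol amplify-and-forward achieves the capacity, for every relay power and every $L\ge1$, including unlimited look-ahead. In this regime the capacities satisfy $C_0<C_1=C_2=\cdots=C_\infty$. For all other values of $S_{21}$ and $S_{31}$, we obtain the capacity on an explicit set of relay powers that reaches strictly below the known threshold. The converse uses a transport map to correlate the relay and destination noises without changing the channel seen by the source. We also determine the capacity region of the cognitive channel to within a gap that vanishes at high power, when the cognitive link is weak and the interference is very strong. Finally, we treat any number of weak parallel relays, exactly when they are identical and asymptotically otherwise.
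\end{abstract}

\section{Introduction}

In the classical relay channel \cite{CE79}, each relay symbol depends only on strictly earlier observations. El Gamal, Hassanpour and Mammen \cite{EHM07} observed that unequal link delays can give the relay access to current or future observations, and that this changes the capacity. In their Relay-With-Delay (RWD) channel, the relay symbol at time $i$ may depend on the observations up to time $i+L-1$. Mirmohseni, Akhbari and Aref \cite{MAA12} gave the relay its own message and receiver, which yields the Causal Cognitive Interference Channel With Delay (CC-IFC-WD). For Gaussian noise they compared achievable regions for $L=0$, $L=1$ and $L=\infty$. Two questions underlie both papers: what is the capacity, and how much of it is due to look-ahead?

Let $S_{21}$, $S_{31}$ and $S_{32}$ be the Signal-to-Noise Ratios (SNRs) of the source--relay, source--destination and relay--destination links. To our knowledge, the capacity of the Gaussian RWD channel with $L\ge1$ has been known in two cases \cite{EHM07}, \cite[Sec.~16.8]{EK11}. If
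\begin{equation}\label{eq:old}
S_{31}S_{32}\ge S_{21}(1+S_{21}),
\end{equation}
the relay has enough power to perform maximal-ratio combining over the air, and Amplify-and-Forward (AF) achieves the broadcast cut. If $S_{21}\ge(\sqrt{S_{31}}+\sqrt{S_{32}})^2$ and $L=\infty$, non-causal Decode-and-Forward (DF) achieves the multiple-access cut. Further bounds of cut-set type appear in \cite{SMA09,BC15,MAA12}. For the Gaussian cognitive channel with $L=0$, constant-gap results are given in \cite{CTKS14}.

Bounds that improve on the cut-set bound have been developed for other relay models. For a relay with a digital link to the destination, Wu, Barnes and \"Ozg\"ur \cite{WBO19} obtained one by a geometric argument, and Bai, Wu and \"Ozg\"ur \cite{BWO23} rederived it by optimal transport. El Gamal, Gohari and Nair \cite{EGN22} showed that the cut-set bound is never tight for the Gaussian relay channel with $L=0$ and nonzero gains. Their method is carried over to diamond networks in \cite{GLL26}. These arguments use either a separate link or strict causality to take the relay signal out of the destination's observation. With look-ahead neither is available, and the relay signal combines coherently with the very symbol that it describes.

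\subsection{Main contributions and organization}

Our main result is that AF remains exactly optimal when the relay has too little power for \eqref{eq:old}. In particular, suppose that
\begin{equation}\label{eq:weak}
S_{31}(S_{31}-S_{21})\ge S_{21}(1+S_{21}).
\end{equation}
This holds, for example, if $S_{31}\ge 2S_{21}\ge2$. Whenever \eqref{eq:old} fails, the capacity for every $1\le L\le\infty$ is then
\begin{equation}\label{eq:main}
C_L=\frac12\log\left(1+\frac{\big(\sqrt{S_{31}(1+S_{21})}+\sqrt{S_{21}S_{32}}\big)^2}{1+S_{21}+S_{32}}\right).
\end{equation}
This rate lies strictly below both cut values. No nonlinear processing of the relay's entire received block can improve on it. The paper is organized as follows.

\begin{itemize}
\item Section~\ref{sec:model} defines the channel and a quantity $\Delta$ that measures how much relay noise reaches the destination.
\item Section~\ref{sec:outer} gives outer bounds for arbitrary $L$. The main tool is an extremal inequality: under an explicit condition, a linear relay conveys the most information among all relays with a given $\Delta$.
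\item Section~\ref{sec:inner} gives inner bounds for $L=1$, based on linear and sawtooth relaying.
\item Section~\ref{sec:cap} contains the capacity results. It proves \eqref{eq:main} under a condition weaker than \eqref{eq:weak}, and shows that under \eqref{eq:weak} only the first symbol of look-ahead increases the capacity. It then treats the CC-IFC-WD at high power and networks with several relays.
\item Section~\ref{sec:num} gives numerical examples, and Section~\ref{sec:concl} states what remains open.
\end{itemize}

\section{Channel Models and Preliminaries}\label{sec:model}

Logarithms are natural, and $\theta(x)=\frac12\log(1+x)$. For random vectors in $\mathbb R^n$ we write $\ip{A}{B}=\frac1n\E[A^{\mathsf T}B]$ and $\|A\|^2=\ip{A}{A}$. We often use the bound $h(A)\le\frac n2\log(2\pi e\|A\|^2)$. We also use the conditional Entropy Power Inequality (EPI) \cite[Sec.~2.2]{EK11}: if $G\sim\Nc(0,\sigma^2I_n)$ is independent of $(A,B)$, then
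\[
e^{2h(A+G|B)/n}\ge e^{2h(A|B)/n}+2\pi e\sigma^2 .
\]

The Gaussian CC-IFC-WD of \cite{MAA12} is
\begin{align*}
Y_{2,i}&=h_{21}X_{1,i}+Z_{2,i},\\
Y_{3,i}&=h_{31}X_{1,i}+h_{32}X_{2,i}+Z_{3,i},\\
Y_{4,i}&=h_{41}X_{1,i}+h_{42}X_{2,i}+Z_{4,i},
\end{align*}
with independent $\Nc(0,1)$ noises. The gains $h_{21},h_{31},h_{32}$ are nonzero, and by changing signs we take them positive.

\begin{defi}
A code with look-ahead $L\in\{0,1,\ldots,\infty\}$ carries independent uniform messages $M_1,M_2$ at rates $R_1,R_2$. The primary input $X_1^n$ is a function of $M_1$. The cognitive input $X_{2,i}$ is a function of $M_2$ and $Y_2^{\min(i+L-1,n)}$. The inputs satisfy $\|X_j^n\|^2\le P_j$, where $P_j>0$. The messages $M_1$ and $M_2$ are decoded from $Y_3^n$ and $Y_4^n$, respectively. The capacity region $\Cc_L$ is the closure of the set of rate pairs achievable with vanishing average error probability. When $M_2$ is constant, the model is the RWD channel, whose capacity is denoted by $C_L$.
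\end{defi}

Both $\Cc_L$ and $C_L$ are nondecreasing in $L$. Put
\[
S_{lj}=h_{lj}^2P_j,\qquad k=\frac{h_{31}}{h_{21}}=\sqrt{\frac{S_{31}}{S_{21}}},\qquad t=\sqrt{\frac{S_{32}}{1+S_{21}}},
\]
and
\[
\Psi(\tau)=\theta\left(S_{21}\frac{(k+\tau)^2}{1+\tau^2}\right).
\]
Here $\Psi(\tau)$ is the rate of the linear relay $h_{32}X_{2,i}=\tau Y_{2,i}$, and $t$ is the largest gain that the power constraint permits. The function $\Psi$ increases on $[0,1/k]$ to its maximum $\Psi(1/k)=\theta(S_{21}+S_{31})$. Condition \eqref{eq:old} says that $t\ge1/k$.

\begin{defi}
A gain $\tau\in(0,1/k)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
k-w\ \ge\ 2\sqrt{w\tau\,(1+1/S_{21})},\qquad\text{where } w=\frac{1-k\tau}{k+\tau}.
\end{equation}
\end{defi}

Since $w\to0$ as $\tau\to1/k$, all gains close enough to $1/k$ are admissible, whatever the SNRs.

\begin{lemma}\label{lem:adm}
Under \eqref{eq:weak}, every $\tau\in(0,1/k)$ is admissible.
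\end{lemma}

\begin{IEEEproof}
Condition \eqref{eq:weak} reads $k^2(k^2-1)\ge1+1/S_{21}$, so $k>1$. Let $y=2k\tau-1\in(-1,1)$. Then $(k+\tau)(k-w)=k^2+y>0$, and
\[
4w\tau(k+\tau)^2=(1-y^2)(1+\tau/k)\le(1-y^2)(1+k^{-2}).
\]
Moreover, $(k^2+y)^2-(k^4-1)(1-y^2)=(1+k^2y)^2\ge0$. Hence $(k-w)^2/(4w\tau)\ge(k^4-1)/(1+k^{-2})=k^2(k^2-1)$.
\end{IEEEproof}

For any code and any $L$, set $X=h_{21}X_1^n$, $W=Y_2^n$, $F=h_{32}X_2^n$, $Y=Y_3^n$ and $A=M_2$. Then
\begin{equation}\label{eq:form}
W=X+Z,\quad F=f(W,A,U),\quad Y=kX+F+N,\quad \|X\|^2\le S_{21},\quad\|F\|^2\le S_{32}.
\end{equation}
Here $X,A,U,Z,N$ are mutually independent, $Z$ and $N$ are $\Nc(0,I_n)$, and $f$ is measurable. The variable $U$ is private randomness at the relay; it is constant except in Section~\ref{subsec:many}. We define the \emph{forwarded noise} by
\[
\Delta=\frac1n\big(h(Y|X,A)-h(N)\big)\ \ge 0 .
\]
A linear relay with gain $\tau$ has $\Delta=\theta(\tau^2)$.

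\section{Outer Bounds on the Capacity Region of the Gaussian CC-IFC-WD}\label{sec:outer}

The bounds rest on two lemmas. The first says that a relay which forwards little noise cannot convey much information. The second says that forwarded noise uses up the multiple-access cut.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:form}, and let $\tau$ be admissible. If $\Delta\le\theta(\tau^2)$, then
\begin{equation}\label{eq:key}
\frac1nI(X;Y|A)\le\Psi(\tau).
\end{equation}
If in addition $\ip{F}{Z}=0$, the right side can be replaced by $\Psi(\tau)-c(\tau)$. Here $c(\tau)>0$ is continuous in $\tau$ and otherwise depends only on the SNRs.
\end{lemma}

\begin{remark}
The tradeoff between forwarded noise and information also drives the bounds of \cite{WBO19,BWO23,EGN22}. Changing the joint law of the noises while keeping the relevant marginals goes back to Sato \cite{Sato78}. Coupling the two noises by a transport map, conditionally on the relay's digital message, is due to \cite{BWO23}. Two steps are new here. We condition on the relay signal plus a \emph{part} of the destination noise, and couple only the remaining part. We then estimate the sum and the difference of the two parts together. This makes the bound exact for a linear relay.
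\end{remark}

\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{lemma}\label{lem:mac}
Assume \eqref{eq:form}, and put $\bar F=\E[F|X]$ and $v=\|F-\bar F\|^2$. Then $\Delta\le\theta(v)$, and
\begin{align}
\frac1nI(X,A;Y)&\le\theta\Big(v+\big(\sqrt{S_{31}}+\|\bar F\|\big)^2\Big)-\Delta\label{eq:mac1}\\
&\le\theta\Big(S_{31}+S_{32}+2\sqrt{S_{31}(S_{32}-v)}\Big)-\Delta.\label{eq:mac2}
\end{align}
Also, $\frac1nI(X;Y|A)\le\Psi(1/k)$.
\end{lemma}

\begin{IEEEproof}
The first claim follows from $h(Y|X,A)\le h(F-\bar F+N)$. The vectors $kX+\bar F$, $F-\bar F$ and $N$ are orthogonal, so $\|Y\|^2\le1+v+(\sqrt{S_{31}}+\|\bar F\|)^2$. This gives \eqref{eq:mac1}, and \eqref{eq:mac2} follows from $\|\bar F\|^2\le S_{32}-v$. Finally, $I(X;Y|A)\le I(X;W,kX+N)\le n\theta(S_{21}+S_{31})$.
\end{IEEEproof}

\begin{theorem}\label{thm:outer1}
Let $\tau$ be admissible, with $\tau^2\le S_{32}$. For every $L$, each pair $(R_1,R_2)\in\Cc_L$ satisfies $R_1\le\max\{\Psi(\tau),\Theta(\tau)\}$, where
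\[
\Theta(\tau)=\theta\Big(S_{31}+S_{32}+2\sqrt{S_{31}(S_{32}-\tau^2)}\Big)-\theta(\tau^2).
\]
\end{theorem}

\begin{IEEEproof}
Fano's inequality gives $nR_1\le I(X;Y)+o(n)$. Since $X$ and $A$ are independent, $I(X;Y)\le I(X;Y|A)\le I(X,A;Y)$. If $\Delta\le\theta(\tau^2)$, apply Lemma~\ref{lem:key}. Otherwise $v>\tau^2$, and \eqref{eq:mac2} is at most $\Theta(\tau)$.
\end{IEEEproof}

Next we bound the whole region when the interference at the primary receiver is strong. Let $\kappa=h_{42}^2/h_{32}^2$ and $\Sigma(\rho)=\theta(S_{31}+S_{32}+2\rho\sqrt{S_{31}S_{32}})$.

\begin{theorem}\label{thm:outer2}
Assume \eqref{eq:weak} and $0<\kappa\le1$. For every $L$, the region $\Cc_L$ is contained in the set $\Rc_{out}$ of nonnegative pairs such that, for some $\rho\in[0,1]$ and $\tau\in[0,1/k]$,
\begin{align*}
R_1&\le\Psi(\tau),\\
R_2&\le\theta\big((1-\rho^2)S_{42}\big)-\theta(\kappa\tau^2),\\
R_1+R_2&\le\Sigma(\rho)-\theta(\tau^2).
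\end{align*}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\section{Inner Bounds on the Capacity Region of the Gaussian CC-IFC-WD}\label{sec:inner}

\subsection{Linear relaying}
With $h_{32}X_{2,i}=\tau Y_{2,i}$ and $\tau\le t$, the source sees a point-to-point Gaussian channel. Hence, as shown in \cite{EHM07},
\begin{equation}\label{eq:af}
C_1\ge\Psi(\min\{t,1/k\}).
\end{equation}

\subsection{Sawtooth relaying}
For a linear relay, one gain fixes both the forwarded noise and the correlation between the inputs. In Theorem~\ref{thm:outer2} these appear as separate parameters $\tau$ and $\rho$. At high power a piecewise linear map separates them: its local slope sets $\tau$, and its average slope sets $\rho$. Such maps were proposed for instantaneous relaying by Khormuji and Skoglund \cite{KS10}. We superimpose the cognitive codeword on the relayed signal, as in \cite{MAA12}.

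Fix the gains, let $P_1=P_2=P$, and put $t_\infty=h_{32}/h_{21}$, which is the limit of $t$ as $P\to\infty$. Assume very strong interference in the following sense:
\begin{equation}\label{eq:vs}
0<|h_{42}|\le h_{32},\qquad |h_{41}|\ge h_{31}+h_{32}+|h_{42}|.
\end{equation}

\begin{theorem}\label{thm:inner}
Under \eqref{eq:vs}, there is a function $\gamma(P)\to0$ with the following property. For all large $P$, all $\rho\in[0,1]$ and all $\tau\in[0,\rho t_\infty]$, the region $\Cc_1$ contains the nonnegative pairs satisfying
\begin{align*}
R_1&\le\Psi(\tau)-\gamma(P),\\
R_2&\le\theta\big((1-\rho^2)S_{42}+\kappa\sqrt P\big)-\theta(\kappa\tau^2)-\gamma(P),\\
R_1+R_2&\le\Sigma(\rho)-\theta(\tau^2)-\gamma(P).
\end{align*}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:inner}.
\end{IEEEproof}

\section{Capacity Results}\label{sec:cap}

\subsection{The Gaussian RWD channel}

\begin{theorem}\label{thm:cap}
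If $t=\sqrt{S_{32}/(1+S_{21})}$ is admissible, then $C_L=\Psi(t)$ for every $1\le L\le\infty$; that is, \eqref{eq:main} holds. The same number is the largest primary rate in $\Cc_L$, for all $h_{41}$ and $h_{42}$.
\end{theorem}

\begin{IEEEproof}
\underline{Achievability:} This is \eqref{eq:af}.

\underline{Converse:} Take $\tau=t$ in Theorem~\ref{thm:outer1}. Since $S_{32}-t^2=t^2S_{21}$ and $S_{31}=k^2S_{21}$,
\[
\Theta(t)=\frac12\log\frac{1+t^2+S_{21}(k+t)^2}{1+t^2}=\Psi(t).
\]
\end{IEEEproof}

\begin{corollary}\label{cor:all}
Under \eqref{eq:weak}, for every $S_{32}>0$,
\[
C_0<C_1=C_2=\cdots=C_\infty=\Psi(\min\{t,1/k\}).
\]
\end{corollary}

\begin{IEEEproof}
Suppose first that $t<1/k$. The equalities follow from Lemma~\ref{lem:adm} and Theorem~\ref{thm:cap}. For $L=0$, each $F_i$ is independent of $Z_i$, so $\ip{F}{Z}=0$. The proof of Theorem~\ref{thm:outer1} then gives $C_0\le\max\{\Psi(\tau)-c(\tau),\Theta(\tau)\}$. For $\tau$ slightly larger than $t$, both terms are less than $\Psi(t)$, because $c$ is positive and continuous and $\Theta$ is strictly decreasing.

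If $t\ge1/k$, the equalities are the known case \eqref{eq:old}; they follow from \eqref{eq:af} and Lemma~\ref{lem:mac}. By \cite[Theorem~2]{EGN22}, $C_0$ is strictly less than the classical cut-set bound whenever the three SNRs are nonzero. That bound is at most $\theta(S_{21}+S_{31})$.
\end{IEEEproof}

\begin{remark}[Need for a condition]
AF is not always optimal, and \eqref{eq:adm} excludes two ways of beating it. Let $t<1/k$, and evaluate $w$ at $\tau=t$.

If $k<w$, then $(k+t)^2<1+t^2$. The non-causal DF rate $\min\{\theta(S_{21}),\Sigma(1)\}$ then exceeds $\Psi(t)$.

At low SNR it is better to transmit only for a fraction $\phi$ of the time, with both powers divided by $\phi$. Define $s$ by $\theta(s)=\Psi(t)$. Differentiating the rate at $\phi=1$ and using $(1+s)\log(1+s)\le s+s^2/2$ shows a strict gain whenever
\[
s<\frac{2wt}{(1+t^2)(1+S_{21})}.
\]
For large $k$ and small $S_{21}$ this is approximately $S_{31}<2wt$, while \eqref{eq:adm} is approximately $S_{31}\ge4wt$.
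\end{remark}

\subsection{The Gaussian CC-IFC-WD at high power}

If $k^2>(1+\sqrt5)/2$, then $k^2(k^2-1)>1$, so \eqref{eq:weak} holds for all large $P$.

\begin{theorem}\label{thm:region}
Fix gains that satisfy \eqref{eq:vs} and $k^2>(1+\sqrt5)/2$, and let $P_1=P_2=P$ be large. Then $\Cc_1\subseteq\Cc_\infty\subseteq\Rc_{out}$, and
\[
(R_1,R_2)\in\Rc_{out}\quad\Longrightarrow\quad\big((R_1-\gamma(P))^+,(R_2-\gamma(P))^+\big)\in\Cc_1,
\]
where $\gamma(P)\to0$ as $P\to\infty$.
\end{theorem}

\begin{IEEEproof}
\underline{Achievability:} Let $(R_1,R_2)\in\Rc_{out}$ have parameters $(\rho,\tau)$. If $R_1\le\Psi(0)$, apply Theorem~\ref{thm:inner} with parameters $(\rho,0)$.

Otherwise $R_2\le\Sigma(1)-\Psi(0)\le\log(1+h_{32}/h_{31})$. Apply Theorem~\ref{thm:inner} with parameters $(1,\min\{\tau,t_\infty\})$. Its bound on $R_2$ tends to infinity. Its bound on the sum is at least $\Sigma(\rho)-\theta(\tau^2)-\gamma(P)$. Its bound on $R_1$ clearly suffices if $\tau\le t_\infty$. It also suffices if $\tau>t_\infty$, because then $R_1\le\Sigma(1)-\theta(t_\infty^2)\le\Psi(t_\infty)$.

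\underline{Converse:} This is Theorem~\ref{thm:outer2}.
\end{IEEEproof}

\subsection{Several relays}\label{subsec:many}

Consider $K$ separate relays, each with look-ahead $L$. Omitting the time index,
\[
Y^{(j)}=g_jX_1+Z^{(j)}\quad(1\le j\le K),\qquad Y_3=h_{31}X_1+\sum_{j=1}^K b_jX^{(j)}+Z_3 .
\]
The gains are positive, the noises are independent $\Nc(0,1)$, and every node has power $P$. Put $h_{21}=(\sum_jg_j^2)^{1/2}$ and $h_{32}=\sum_jb_j$, and define $S_{21}$, $S_{31}$, $S_{32}$, $k$, $t$, $t_\infty$ and $\Psi$ from these as before. Denote the capacity by $C_L^{(K)}$.

\begin{theorem}\label{thm:many}
Let $1\le L\le\infty$.
\begin{enumerate}
\item If the relays are identical and \eqref{eq:weak} holds, then $C_L^{(K)}=\Psi(\min\{t_K,1/k\})$, where $t_K=\sqrt{S_{32}/(K+S_{21})}$.
\item For any fixed gains with $k^2>(1+\sqrt5)/2$, we have $C_L^{(K)}=\Psi(\min\{t_\infty,1/k\})+o(1)$ as $P\to\infty$.
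\end{enumerate}
\end{theorem}

\begin{remark}
By part 2), at high power the separate relays do as well as a single relay that holds all their antennas.
\end{remark}

\begin{IEEEproof}
\underline{Achievability:} For 1), let $b_jX^{(j)}=\tau Y^{(j)}/\sqrt K$. This meets the power constraints if $\tau\le t_K$, and it achieves $\Psi(\tau)$. For 2), see Appendix~\ref{app:inner}.

\underline{Converse:} Let $W$ be the sequence $\sum_jg_jY^{(j)}/h_{21}$. Let $U$ collect the components of the relay observations orthogonal to $(g_1,\ldots,g_K)$, which are independent noise. Let $F^{(j)}$ be the sequence $b_jX^{(j)}$, and put $F=\sum_jF^{(j)}$. Then \eqref{eq:form} holds with $A$ constant. Our converses use only \eqref{eq:form}, so under \eqref{eq:weak} we have $C_L^{(K)}\le\Psi(\min\{t,1/k\})$. This proves 2).

For 1), the last claim of Lemma~\ref{lem:mac} lets us assume $t_K<1/k$. If $\Delta\le\theta(t_K^2)$, apply Lemma~\ref{lem:key}. Otherwise $v>t_K^2$. The $F^{(j)}$ are independent given $X$, so $v=\sum_jv_j$, where $v_j=\|F^{(j)}-\E[F^{(j)}|X]\|^2$. Hence
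\[
\|\bar F\|\le\sum_j\sqrt{S_{32}/K^2-v_j}\le\sqrt{S_{32}-Kv}.
\]
The function $v+(\sqrt{S_{31}}+\sqrt{S_{32}-Kv})^2$ decreases in $v$. At $v=t_K^2$ it equals $t_K^2+S_{21}(k+t_K)^2$. Thus \eqref{eq:mac1} is at most $\Psi(t_K)$.
\end{IEEEproof}

\section{Numerical Examples}\label{sec:num}

Table~\ref{tab} takes $S_{21}=10$ and $S_{31}=20$, which satisfy \eqref{eq:weak}. The capacity for $L\ge1$ was known for $S_{32}\ge5.5$, and Corollary~\ref{cor:all} gives it for all $S_{32}$. The direct link alone supports $2.196$ bits. For comparison, the table includes the Gaussian compress-and-forward rate $\theta\big(S_{31}+S_{21}S_{32}/(1+S_{21}+S_{31}+S_{32})\big)$, which uses no look-ahead.

\begin{table}[h]
\centering
\caption{Rates in bits per channel use for $S_{21}=10$ and $S_{31}=20$}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$S_{32}$ & 0.1 & 0.5 & 1 & 2 & 5.5\\
\hline\hline
Compress-and-forward & 2.197 & 2.202 & 2.207 & 2.217 & 2.246\\
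Capacity for $L\ge1$ & 2.280 & 2.359 & 2.403 & 2.445 & 2.477\\
$\min\{\theta(S_{21}+S_{31}),\Sigma(1)\}$ & 2.290 & 2.399 & 2.476 & 2.477 & 2.477\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thm:cap} also applies when \eqref{eq:weak} fails. For $S_{21}=S_{31}=10$, condition \eqref{eq:adm} becomes $t\ge1.1(1-t^2)$. The capacity is therefore determined for $S_{32}\ge4.6$, whereas \eqref{eq:old} requires $S_{32}\ge11$.

\section{Conclusion}\label{sec:concl}

We determined the capacity of the Gaussian RWD channel under \eqref{eq:weak}, for every relay power and every $L\ge1$. A memoryless linear relay is optimal there, and the whole benefit of look-ahead comes from the current symbol. The same inequality gives the high-power capacity region of the Gaussian CC-IFC-WD with a weak cognitive link and very strong interference. It also extends to parallel relays.

We have not solved these channels for all parameters. The RWD capacity remains open when $t<1/k$ is not admissible and DF does not meet the cut-set bound. This includes the low-SNR range in which intermittent transmission helps. The exact cognitive capacity region at finite power also remains open.

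\appendices

\section{Proof of the Outer Bounds}\label{app:outer}

We need a known entropy form of Talagrand's Gaussian transport inequality \cite{Tal96}; see also \cite{BWO23}. We include the proof of the conditional version that we use.

\begin{lemma}\label{lem:transport}
Let $Z\sim\Nc(0,I_n)$, and let $\Gamma$ be a random vector with $I(Z;\Gamma)\le n\delta<\infty$. There is a function $G$ of $(Z,\Gamma)$ such that $G\sim\Nc(0,I_n)$, $G$ is independent of $\Gamma$, and $\ip{G}{Z}\ge e^{-\delta}$.
\end{lemma}

\begin{IEEEproof}
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Since $I(Z;\Gamma)$ is finite, the conditional law of $Z_i$ given $(Z^{i-1},\Gamma)$ almost surely has a density $p_i$. Let $\Phi_i$ be its distribution function, and put $G_i=\Phi^{-1}(\Phi_i(Z_i))$. Then $G_i$ is standard normal and independent of $(Z^{i-1},\Gamma)$, hence of $(G^{i-1},\Gamma)$. This proves the first two claims.

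Let $\mu_i=\Phi_i^{-1}\circ\Phi$, where $\Phi_i^{-1}$ is the quantile function. The map $\mu_i$ is nondecreasing, $Z_i=\mu_i(G_i)$ almost surely, and $p_i(\mu_i(g))\mu_i'(g)=\varphi(g)$ for almost every $g$. Thus
\[
\E\log\mu_i'(G_i)=h(Z_i|Z^{i-1},\Gamma)-\tfrac12\log(2\pi e).
\]
Integration by parts gives $\E[G_iZ_i]=\E\int\varphi\,d\mu_i\ge\E\,\mu_i'(G_i)$. By Jensen's inequality,
\[
\ip{G}{Z}\ge\exp\Big(\frac1n\sum_{i=1}^n\E\log\mu_i'(G_i)\Big)=e^{-I(Z;\Gamma)/n}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:key}]
The definition of $w$ gives $w>0$, $w+\tau=(1+\tau^2)/(k+\tau)$ and $k(w+\tau)=1-w\tau$. Put
\[
d=1-w^2-2w\tau=(k-w)(w+\tau),\qquad q=\frac{S_{21}(k-w)^2}{1+S_{21}}.
\]
Admissibility says that $d>0$ and $q\ge4w\tau$. Define
\[
\nu=\frac{1-w^2}{2},\qquad u=w\sqrt{1+\frac{\tau^2}{\nu}},\qquad\eta=1-\nu-u^2=\nu-\frac{w^2\tau^2}{\nu}.
\]
Since $2\nu=d+2w\tau$, we have $0<\nu<1$ and
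\begin{equation}\label{eq:eta}
4\nu\eta=d\,(d+4w\tau)>0.
\end{equation}

\emph{Step 1: Splitting the destination noise.}
Let $N'\sim\Nc(0,\nu I_n)$ be independent of $\Omega=(X,A,U,Z)$, and put $T=F+N'$. Define $\delta$ by $n\delta=h(T|X,A)-h(N')$. Given $(X,A)$, the vector $Y-kX$ has the law of $T$ plus independent $\Nc(0,(1-\nu)I_n)$ noise. The EPI therefore gives
\[
1+\tau^2\ge e^{2\Delta}\ge\nu e^{2\delta}+1-\nu .
\]
Hence $e^{2\delta}\le1+\tau^2/\nu=u^2/w^2$. Since $F$ is a function of $\Omega$,
\[
I(Z;X,A,T)=I(Z;T|X,A)\le I(Z,U;T|X,A)=n\delta .
\]
Apply Lemma~\ref{lem:transport} with $\Gamma=(X,A,T)$. We obtain a standard Gaussian vector $G$ that is a function of $(\Omega,N')$, is independent of $(X,A,T)$, and satisfies
\begin{equation}\label{eq:corr}
u\ip{G}{Z}\ge w.
\end{equation}

\emph{Step 2: An equivalent channel with dependent noises.}
Let $\xi\sim\Nc(0,\eta I_n)$ be independent of $(\Omega,N')$, and put
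\[
N''=uG+\xi,\qquad B=N'+N'',\qquad \tilde Y=kX+T+N''=kX+F+B .
\]
The vector $N''$ is $\Nc(0,(1-\nu)I_n)$ and independent of $(X,A,T)$. Therefore $(X,A,\tilde Y)$ has the same law as $(X,A,Y)$. Moreover, $\tilde Y$ is a function of $(W,kX+B,A,U)$, and $(X,W)$ is independent of $(A,U)$. For any real $\ell$, it follows that
\begin{align}
I(X;Y|A)&\le I(X;W)+I(X;kX+B\,|\,W,A,U)\nonumber\\
&\le n\theta(S_{21})+h(kX+B-\ell W)-h(B|\Omega).\label{eq:cut}
\end{align}

\emph{Step 3: The entropy of $B$.}
Since $G$ is a function of $(\Omega,N')$,
\[
h(B|\Omega)+h(N'|B,\Omega)=h(N',N''|\Omega)=h(N')+h(\xi).
\]
All terms are finite, because $h(\xi)\le h(B|\Omega)\le h(B)<\infty$. Let $D=N'-N''+wZ$. Then $N'=(B+D-wZ)/2$, so $h(N'|B,\Omega)\le h(D/2)$. Consequently,
\[
h(B|\Omega)\ge\frac n2\log\Big(2\pi e\,\frac{4\nu\eta}{\|D\|^2}\Big).
\]
Substituting this and \eqref{eq:eta} into \eqref{eq:cut} yields
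\begin{equation}\label{eq:prod}
\frac1nI(X;Y|A)\le\frac12\log\frac{(1+S_{21})\,\|kX+B-\ell W\|^2\,\|D\|^2}{d\,(d+4w\tau)} .
\end{equation}

\emph{Step 4: Second moments.}
Let $\alpha=\ip{N''}{Z}=u\ip{G}{Z}$ and $\beta=-\ip{N''}{N'}=-u\ip{G}{N'}$. By \eqref{eq:corr}, $\alpha\ge w$. The vectors $Z$ and $N'$ are orthogonal. The residual of $uG$ after projection on them is $G^\perp=uG-\alpha Z+(\beta/\nu)N'$, and
\begin{equation}\label{eq:bessel}
0\le\|G^\perp\|^2=u^2-\alpha^2-\frac{\beta^2}{\nu}\le\frac{w^2\tau^2-\beta^2}{\nu}.
\end{equation}
In particular, $\varepsilon:=2(w\tau-\beta)\ge0$. Expanding the square gives
\begin{equation}\label{eq:D}
\|D\|^2=1+w^2+2\beta-2w\alpha\le1-w^2+2\beta=d+4w\tau-\varepsilon .
\end{equation}
Now choose $\ell=(kS_{21}+w)/(1+S_{21})>0$. Each of $Z$, $N'$ and $N''$ has mean zero and is independent of $X$, so each is orthogonal to $X$. Hence
\begin{align}
\|kX+B-\ell W\|^2&=(k-\ell)^2\|X\|^2+1-2\beta+\ell^2-2\ell\alpha\nonumber\\
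&\le(k-\ell)^2S_{21}+(\ell-w)^2+1-w^2-2\beta\nonumber\\
&=d+q+\varepsilon .\label{eq:res}
\end{align}
Because $q\ge4w\tau$ and $\varepsilon\ge0$, the product of the bounds \eqref{eq:D} and \eqref{eq:res} satisfies
\begin{align}
(d+q+\varepsilon)(d+4w\tau-\varepsilon)&=(d+q)(d+4w\tau)-\varepsilon(q-4w\tau)-\varepsilon^2\nonumber\\
&\le(d+q)(d+4w\tau)-\varepsilon^2.\label{eq:eps}
\end{align}
Finally,
\[
\frac{(1+S_{21})(d+q)}{d}=1+S_{21}+S_{21}\frac{k-w}{w+\tau}=1+S_{21}\frac{k+\tau}{w+\tau}=e^{2\Psi(\tau)} .
\]
Together with \eqref{eq:prod} and \eqref{eq:eps}, this proves \eqref{eq:key}.

\emph{Step 5: The case $\ip{F}{Z}=0$.}
Since $G$ is independent of $T=F+N'$, we have $u\ip{G}{F}=\beta$. Also $\ip{F}{N'}=0$, so $\beta=\ip{G^\perp}{F}$. The Cauchy--Schwarz inequality and \eqref{eq:bessel} give $\nu\beta^2\le S_{32}(w^2\tau^2-\beta^2)$. Thus
\[
\varepsilon\ge\varepsilon_0:=2w\tau\left(1-\sqrt{\frac{S_{32}}{S_{32}+\nu}}\right)>0 .
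\]
Keeping the term $\varepsilon^2$ in \eqref{eq:eps} and using $\log(1-x)\le-x$ proves the second claim, with
\[
c(\tau)=\frac{\varepsilon_0^2}{2(d+q)(d+4w\tau)} .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer2}]
For a given code, define $\rho\in[0,1]$ and $\tau_0\ge0$ by $v=(1-\rho^2)S_{32}$ and $\Delta=\theta(\tau_0^2)$. Put $\tau=\min\{\tau_0,1/k\}$. By Fano's inequality,
\[
nR_1\le I(X;Y)+o(n),\qquad nR_2\le I(A;Y_4^n|X)+o(n).
\]
If $0<\tau<1/k$, Lemmas~\ref{lem:adm} and~\ref{lem:key} give $I(X;Y)\le n\Psi(\tau)$. For $\tau=0$ the same bound follows by applying them to gains that decrease to $0$. For $\tau=1/k$ it is the last claim of Lemma~\ref{lem:mac}.

Given $(X,A)$, the vector $Y_4^n-h_{41}X_1^n$ has, up to sign, the law of $\sqrt\kappa\,(F+N)$ plus independent $\Nc(0,(1-\kappa)I_n)$ noise. By data processing, $I(A;Y_4^n|X)\le I(A;Y|X)$. Hence $n(R_1+R_2)\le I(X,A;Y)+o(n)$, and \eqref{eq:mac2} gives the bound on the sum.

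By the EPI, $h(Y_4^n|X,A)\ge h(N)+n\theta(\kappa\tau_0^2)$. Also, $h(Y_4^n|X)\le h(N)+n\theta(\kappa v)$, and $\kappa v=(1-\rho^2)S_{42}$. This gives the bound on $R_2$. To finish, let $n\to\infty$ along a subsequence on which $(\rho,\tau)$ converges.
\end{IEEEproof}

\section{Analysis of Sawtooth Relaying}\label{app:inner}

Throughout this appendix the gains are fixed and $P\to\infty$. All estimates are uniform in $\rho$ and $\tau$. Put $P'=P-P^{3/4}$ and $m=P^{1/8}$. Let $Q(x)$ be the multiple of $m$ nearest to $x$, and let $X_1\sim\Nc(0,P')$.

\begin{lemma}\label{lem:jump}
Fix $a,b>0$, and let $Z_0\sim\Nc(0,1)$ be independent of $X_1$. Then $J=Q(aX_1+bZ_0)-Q(aX_1)$ satisfies $H(J)\to0$.
\end{lemma}

\begin{IEEEproof}
The integer $|J|/m$ counts the thresholds of $Q$ between $aX_1$ and $aX_1+bZ_0$. The density $p$ of $aX_1$ is unimodal, so $\sum_{j\in\mathbb Z}p(x+jm)\le1/m+p(0)$ for every $x$. Hence $\E|J|/m\le b\,\E|Z_0|\,(1/m+p(0))\to0$. An integer-valued variable with mean absolute value $\mu$ has entropy at most $(1+\mu)\log(1+\mu)-\mu\log\mu+\mu\log2$. This tends to $0$ with $\mu$.
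\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:inner}]
Let $V\sim\Nc\big(0,(1-\rho^2)h_{32}^2P'+\sqrt P\big)$ be independent of $X_1$ and the noises. With $\lambda=\rho t_\infty-\tau\ge0$, the cognitive user sends
\[
h_{32}X_2=\tau Y_2+\lambda Q(Y_2)+V=\rho h_{32}X_1+V+\Lambda,
\]
where $\Lambda=\rho t_\infty Z_2+\lambda(Q(Y_2)-Y_2)$. Since $\E\Lambda^2=O(m^2)$, we have $\E X_2^2\le P'+O(P^{5/8})<P$.

This defines a memoryless interference channel with inputs $X_1$ and $V$. Random coding with simultaneous decoding \cite[Sec.~6.2]{EK11} achieves all pairs with
\[
R_1<I(X_1;Y_3|V),\quad R_2<I(V;Y_4|X_1),\quad R_1+R_2<\min_{l\in\{3,4\}}I(X_1,V;Y_l).
\]
By the law of large numbers, the random code meets the power constraints with probability tending to one. It remains to evaluate these terms. Put $J=Q(Y_2)-Q(h_{21}X_1)$, so that $H(J)=o(1)$ by Lemma~\ref{lem:jump}.

\emph{The rate $R_1$.} Let $\psi(x)=(k+\tau)x+\lambda Q(x)$. Then
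\[
Y_3-V-\lambda J=\psi(h_{21}X_1)+\tau Z_2+Z_3 .
\]
Since $\lambda\ge0$, the map $\psi$ has a left inverse on $\mathbb R$ with Lipschitz constant $1/(k+\tau)$. Thus $h_{21}X_1$ can be estimated from $(Y_3,V,J)$ with mean squared error at most $(1+\tau^2)/(k+\tau)^2$. Therefore
\[
I(X_1;Y_3|V)\ge\frac12\log\frac{h_{21}^2P'(k+\tau)^2}{1+\tau^2}-H(J)=\Psi(\tau)-o(1).
\]

\emph{The rate $R_2$.} Let $r_l=h_{l2}/h_{32}$ for $l\in\{3,4\}$, so that $r_3=1$ and $r_4^2=\kappa$. The output $Y_l$ is a function of $(X_1,V,J)$ plus $r_l\tau Z_2+Z_l$. Hence
\begin{equation}\label{eq:condent}
h(Y_l|X_1,V)\le\tfrac12\log(2\pi e)+\theta(r_l^2\tau^2)+o(1).
\end{equation}
Also, $h(Y_4|X_1)\ge h(Y_4|X_1,Z_2)=h(r_4V+Z_4)$. These two estimates give the stated bound on $R_2$.

\emph{The sum rate.} Write $Y_l=\bar Y_l+\Lambda_l$, where $\bar Y_l=(h_{l1}+\rho h_{l2})X_1+r_lV$ is Gaussian and $\Lambda_l=r_l\Lambda+Z_l$. The pair $(X_1,\Lambda_l)$ is independent of $V$. By convexity, the relative entropy of the law of $Y_l$ from that of $\bar Y_l$ is at most
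\[
\frac{\E\Lambda_l^2}{2r_l^2\Var V}=O(P^{-1/4}).
\]
Moreover, using \eqref{eq:vs},
\[
\Var\bar Y_3\ge(h_{31}^2+h_{32}^2+2\rho h_{31}h_{32})P',\qquad \Var\bar Y_4\ge(h_{31}+h_{32})^2P' .
\]
Thus $\E Y_l^2/\Var\bar Y_l\to1$, and so $h(Y_l)=h(\bar Y_l)+o(1)$. With \eqref{eq:condent} and $\kappa\le1$, this gives $I(X_1,V;Y_l)\ge\Sigma(\rho)-\theta(\tau^2)-o(1)$ for both values of $l$.
\end{IEEEproof}

\begin{IEEEproof}[Achievability in part 2) of Theorem~\ref{thm:many}]
Let $\tau=\min\{t_\infty,1/k\}$, and define
\[
\tau_j=\frac{\tau g_j}{h_{21}},\qquad a_j=\frac{\tau b_j}{t_\infty}\le b_j,\qquad\lambda_j=a_j-\tau_jg_j .
\]
Then $\sum_j\tau_j^2=\tau^2$ and $\sum_j\lambda_j=0$. Relay $j$ sends
\[
b_jX^{(j)}=\tau_jY^{(j)}+\lambda_jQ(Y^{(j)}/g_j).
\]
This differs from $a_jX_1$ by a term with second moment $O(m^2)$, so the power constraints hold for large $P$. Put $J_j=Q(Y^{(j)}/g_j)-Q(X_1)$. Because $\sum_j\lambda_j=0$, the terms in $Q(X_1)$ cancel at the destination, and
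\[
Y_3=(k+\tau)h_{21}X_1+\sum_j\tau_jZ^{(j)}+Z_3+\sum_j\lambda_jJ_j .
\]
By Lemma~\ref{lem:jump}, the resulting memoryless channel satisfies
\[
I(X_1;Y_3)\ge\theta\Big(h_{21}^2P'\frac{(k+\tau)^2}{1+\tau^2}\Big)-\sum_jH(J_j)=\Psi(\tau)-o(1).
\]
\end{IEEEproof}

\end{document}
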